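# A short proof of the inner bound for the CEO problem with secrecy constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Naghibi, Salimi and Skoglund, their inner bound on the rate–distortion–equivocation region of the CEO problem. Its eight rate and equivocation constraints are instances of one inequality. When the agents choose their descriptions by exponential races, that inequality is exactly what a single union bound requires. The same proof covers any number of agents and arbitrary source alphabets. In one symmetric pair of constraints, the original statement misplaces a positive-part bracket. We show by example that it has to be moved.

## 1. The theorem

Let $(X,Y_1,Y_2,E)\sim p(x)p(y_1|x)p(y_2|x)p(e|x)$ on finite alphabets. Bold letters denote $n$ independent copies, and logarithms are binary. Agent $j$ sends a deterministic function $J_j=f_j(\mathbf Y_j)\in\{1,\dots,M_j\}$. The decoder computes $\hat{\mathbf X}$ from $(J_1,J_2)$. An eavesdropper sees $\mathbf E$ and one of the two messages.

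Fix a bounded distortion measure $d\ge0$. A tuple $(R_1,R_2,\Delta_1,\Delta_2,D)$ is *achievable* if, for every $\varepsilon>0$ and all large $n$, some code satisfies

$$
\log M_j\le n(R_j+\varepsilon),\qquad
H(\mathbf X|J_j,\mathbf E)\ge n(\Delta_j-\varepsilon),\qquad
\frac1n\sum_{i}\mathbb E\,d(X_i,\hat X_i)\le D+\varepsilon .
$$

Adjoin finite auxiliary variables through the kernel $\prod_j p(u_j|y_j)p(v_j|u_j)$. Write $U=(U_1,U_2)$, $Y=(Y_1,Y_2)$ and

$$
G_j=H(X|V_j,E)+I(U_j;Y_j|V_j,X).
$$

**Theorem 1** ([1, Theorem 1]). *Suppose that $D\ge\mathbb E\,d(X,\hat x(U))$ for some function $\hat x$, and that for $\{j,k\}=\{1,2\}$,*

$$
\begin{aligned}
R_j&\ge I(U_j;Y_j|U_k), &&\text{(1a)}\\
R_1+R_2&\ge I(U;Y), &&\text{(1b)}\\
\Delta_j&\le[G_j-I(U_j;Y_j|V_j,U_k)]^+, &&\text{(1c)}\\
\Delta_1+\Delta_2&\le[G_1+G_2-I(U;Y|V_1,V_2)]^+, &&\text{(1d)}\\
\Delta_j&\le[R_k+G_j-I(U_j;Y_j|V_j)-I(U_k;Y_k|U_j)]^+. &&\text{(1e)}
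\end{aligned}
$$

*Then $(R_1,R_2,\Delta_1,\Delta_2,D)$ is achievable. So is every point in the closed convex hull of all such tuples.*

**The bracket in (1e).** In [1], the term $R_k$ is printed outside the bracket. That literal statement is false, as Section 3 shows. The two versions agree whenever the printed bracket encloses a nonnegative number. The proof in [1] derives the inequalities with no brackets at all, and Theorem 1 contains that region.

### Previous work

The only proof I know is the one in [1, Appendix A], which builds on the two-layer scheme of Villard and Piantanida [3]. It uses superposition codebooks and nine error events, the last of which splits into eight cases. It invokes the covering, conditional typicality, joint typicality, Markov and mutual packing lemmas, followed by an entropy lemma and Fourier–Motzkin elimination. Yachongka, Yagi and Ochiai [2] restate the bound, without brackets, and refer to [1] for its proof.

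For distributed source coding without secrecy, the Markov lemma can be replaced by output statistics of random binning [4], by soft covering [5], or by Poisson matching [6]. Günlü [7] applies the first of these methods to a related two-layer secrecy problem. Each method rests on a general lemma of its own. The first two also use total-variation approximations and produce stochastic encoders.

### What is new

The proof below uses none of those results. It needs only the weak law of large numbers, basic entropy inequalities and two elementary facts about exponential variables. There are two simplifications.

1. Constraints (1a)–(1e) are rewritten as the single inequality (2), which gives the rate split explicitly. No elimination or corner-point analysis is needed.
2. The selected sequences have exactly the desired i.i.d. law, and a threshold on the exponential clocks acts as a free bin index. This threshold gives both the joint decoding bound and the bound on the eavesdropper's list.

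The counterexample in Section 3 and the extension in Section 4 also go beyond [1].

Several ingredients are borrowed. Encoding by an exponential race comes from Li and El Gamal [8], and its combination with random labels from [6, 9]. The union bound follows Cover's proof of the Slepian–Wolf theorem [10], and the threshold plays the role of the shared bin index in [4]. The two layers and the use of Fano's inequality in Step 4 are retained from [1, 3].

## 2. Proof of Theorem 1

**Lemma (exponential race).** *Let $\pi$ be a probability distribution on a finite set, let the $Z(s)$ be independent $\mathrm{Exp}(1)$ variables, and let $S=\arg\min_s Z(s)/\pi(s)$.*

*(a) $S\sim\pi$, and $Z(S)/\pi(S)\sim\mathrm{Exp}(1)$.*

*(b) If $t\ne s$, $\pi(s)>0$ and $\theta>0$, then $\Pr(Z(t)\le\theta\mid S=s)\le\theta$.*

*Proof.* The ratios $Z(s)/\pi(s)$ are independent exponentials whose rates $\pi(s)$ sum to one. This gives (a). Increasing $Z(t)$ can only help $s$ to win, so $\Pr(S=s\mid Z(t)\le\theta)\le\Pr(S=s)$. By Bayes' rule, the probability in (b) is at most $\Pr(Z(t)\le\theta)\le\theta$. ∎

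### Step 1. One inequality

Replacing $U_j$ by $(U_j,V_j)$ changes no quantity in the theorem, so assume that $V_j$ is a function of $U_j$. Call $\varnothing,V_j,U_j$ the three *layers* of agent $j$, from coarse to fine. Put $b_j=G_j-\Delta_j$ if $\Delta_j>0$, and $b_j=\infty$ otherwise. Assign to the layers the numbers

$$
\rho_j(\varnothing)=R_j,\qquad \rho_j(V_j)=b_j,\qquad \rho_j(U_j)=0 .
$$

Then every pair of layers $A=(A_1,A_2)$ satisfies

$$
\rho_1(A_1)+\rho_2(A_2)\ \ge\ I(U;Y|A). \tag{2}
$$

Indeed, by the chain rule and the Markov chain $U_1-Y_1-Y_2-U_2$, the cases

$$
(A_j,A_k)=(\varnothing,U_k),\ (\varnothing,\varnothing),\ (V_j,U_k),\ (V_j,V_k),\ (V_j,\varnothing)
$$

are (1a)–(1e), in that order, without the brackets. If an infinite $b_j$ occurs, there is nothing to check. Otherwise the left side of the relevant constraint among (1c)–(1e) is positive, so its bracket may be dropped. For $A=U$, both sides of (2) vanish.

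Now replace each $b_j$ by $\min(b_j,R_j)$. This preserves (2), because a left side that changes becomes the old left side for a coarser pair, whose right side is at least as large. We now have

$$
0\le b_j\le R_j,\qquad \Delta_j\le[G_j-b_j]^+,
$$

where $b_j\ge0$ follows from the case $(V_j,U_k)$ of (2). Equivocation is nonnegative, so it suffices to achieve equivocation rate $G_j-b_j$.

### Step 2. The encoders

Fix $\varepsilon>0$, and regard the four sets $\mathcal V_j^n,\mathcal U_j^n$ as disjoint. Give each sequence $s$ in these sets a *clock* $Z(s)\sim\mathrm{Exp}(1)$ and a uniformly random binary *label*.

- A sequence $v\in\mathcal V_j^n$ has a label of $\lceil n(R_j-b_j+3\varepsilon)\rceil$ bits. It is *early* if $Z(v)\le2^{-n(H(V_j|Y_j)-\varepsilon)}$.
- A sequence $u\in\mathcal U_j^n$ has a label of $\lceil n(b_j+3\varepsilon)\rceil$ bits. It is *early* if $Z(u)\le2^{-n(H(U_j|V_j,Y_j)-\varepsilon)}$.

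All clocks and labels are independent of one another and of the sources. Their collection $C$ is known to everyone, including the eavesdropper.

Write $p$ also for product distributions. Agent $j$ computes the two *winners*

$$
\mathbf V_j=\arg\min_{v\in\mathcal V_j^n}\frac{Z(v)}{p(v|\mathbf Y_j)},\qquad
\mathbf U_j=\arg\min_{u\in\mathcal U_j^n}\frac{Z(u)}{p(u|\mathbf V_j,\mathbf Y_j)} .
$$

Its message $J_j$ consists of their labels, and has rate $R_j+6\varepsilon+o(1)$.

By part (a) of the lemma, the sources and winners together are exactly $n$ independent copies of $(X,Y,E,V_1,V_2,U)$. Also by (a), $Z(\mathbf V_j)$ equals $p(\mathbf V_j|\mathbf Y_j)$ times an $\mathrm{Exp}(1)$ variable. The law of large numbers therefore gives $-\frac1n\log Z(\mathbf V_j)\to H(V_j|Y_j)$ in probability. The same argument applies to $\mathbf U_j$. Hence all four winners are early with probability tending to one.

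### Step 3. The decoder

A candidate $u\in\mathcal U_1^n\times\mathcal U_2^n$ determines four sequences, one in each of the four sets. It thus determines a value $a(u)$ for each pair of layers $A$. Call $u$ *typical* if

$$
p(u|a(u))\ge2^{-n(H(U|A)+\varepsilon)}\quad\text{for every }A .
$$

Say that $u$ *passes* if its four sequences are early and carry the received labels. The decoder selects a typical candidate that passes, or an arbitrary candidate if there is none. It then applies $\hat x$ letter by letter.

The true pair $\mathbf U$ is typical and passes with probability tending to one. To rule out other candidates, condition on the sources and the four winners. This imposes a separate event on each of the four families of clocks, so the families remain independent. The labels are unaffected.

For $u\ne\mathbf U$, let $A_j$ be the finest layer at which $u_j$ agrees with $\mathbf U_j$. At most $2^{n(H(U|A)+\varepsilon)}$ typical candidates give a particular $A$, since they all have the same $a(u)$.

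By part (b) of the lemma, a given non-winner in $\mathcal V_j^n$, respectively $\mathcal U_j^n$, is early and carries the received label with probability at most

$$
2^{-n(H(V_j|Y_j)+R_j-b_j+2\varepsilon)},\qquad\text{respectively}\qquad
2^{-n(H(U_j|V_j,Y_j)+b_j+2\varepsilon)} .
$$

Multiply these bounds over the wrong sequences of $u$, of which there is at least one. Since $\sum_jH(U_j|A_j,Y_j)=H(U|A,Y)$, the candidate passes with probability at most

$$
2^{-n(H(U|A,Y)+\rho_1(A_1)+\rho_2(A_2)+2\varepsilon)}\ \le\ 2^{-n(H(U|A)+2\varepsilon)},
$$

by (2). So some wrong typical candidate passes with probability at most $8\cdot2^{-n\varepsilon}$.

The decoder therefore recovers $\mathbf U$ with probability tending to one, and the expected distortion is at most $D+o(1)$.

### Step 4. Equivocation

Given $(\mathbf X,C)$, the sequences $\mathbf Y_1,\mathbf Y_2,\mathbf E$ are independent. Expanding $I(\mathbf X;J_j|\mathbf E,C)$ in two ways gives

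$$
H(\mathbf X|J_j,\mathbf E,C)=nH(X|E)-H(J_j|\mathbf E,C)+H(J_j|\mathbf X,C). \tag{3}
$$

To bound the middle term, let $\Lambda$ be the list of early $v\in\mathcal V_j^n$ with $p(v|\mathbf E)\ge2^{-n(H(V_j|E)+\varepsilon)}$. This list is a function of $(\mathbf E,C)$, and it contains $\mathbf V_j$ with probability tending to one. The clocks are independent of $\mathbf E$, so

$$
\mathbb E|\Lambda|\le2^{n(H(V_j|E)-H(V_j|Y_j)+2\varepsilon)}=2^{n(I(V_j;Y_j|E)+2\varepsilon)} .
$$

Splitting on whether $\mathbf V_j\in\Lambda$ and using Jensen's inequality, we get

$$
H(\mathbf V_j|\mathbf E,C)\le1+\log(1+\mathbb E|\Lambda|)+\Pr(\mathbf V_j\notin\Lambda)\,n\log|\mathcal V_j| .
$$

The first label in $J_j$ is a function of $(\mathbf V_j,C)$. Adding the length of the second label gives

$$
H(J_j|\mathbf E,C)\le n\big(I(V_j;Y_j|E)+b_j+5\varepsilon\big)+o(n). \tag{4}
$$

For the last term of (3), conditional independence, Step 3 and Fano's inequality give

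$$
H(\mathbf U_j|J_j,\mathbf X,C)=H(\mathbf U_j|J_1,J_2,\mathbf X,C)=o(n).
$$

Since $C$ is independent of the sources and $J_j$ is a function of $(\mathbf Y_j,C)$,

$$
H(J_j|\mathbf X,C)=I(J_j,C;\mathbf Y_j|\mathbf X)\ge I(\mathbf U_j;\mathbf Y_j|\mathbf X)-o(n)=nI(U_j;Y_j|X)-o(n). \tag{5}
$$

The Markov chain $V_j-Y_j-X-E$ gives $I(V_j;Y_j|E)=I(V_j;X|E)+I(V_j;Y_j|X)$, and hence

$$
H(X|E)-I(V_j;Y_j|E)+I(U_j;Y_j|X)=G_j .
$$

Thus (3)–(5) yield $H(\mathbf X|J_j,\mathbf E,C)\ge n(G_j-b_j-5\varepsilon)-o(n)$.

### Step 5. Deterministic codes

Message lengths, equivocations and total distortions add when codes are concatenated on independent blocks. So the achievable region is convex, and it contains the performance vector of each deterministic code: repeat the code, and send nothing about the boundedly many leftover symbols. The region is closed by definition.

Each value of $C$ specifies a deterministic code. The average of their performance vectors is therefore achievable, and Steps 2–4 bound this average. Let $n\to\infty$ and then $\varepsilon\to0$. This proves the theorem, including the statement about the closed convex hull. ∎

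## 3. The bracket has to be moved

Let $Y_2$ be a fair bit. Let $X=Y_1$ be the output of an erasure channel with input $Y_2$ and erasure probability $1/2$. Let $E$ be constant, and use Hamming distortion.

Take $U_j=Y_j$, constant $V_j$, and $\hat x(U)=U_1$. Then $G_1=3/2$ and $G_2=2$. The constraints as printed in [1] become $D\ge0$ and

$$
R_1\ge1,\quad R_2\ge\tfrac12,\quad R_1+R_2\ge2,\quad
\Delta_1\le\tfrac12,\quad\Delta_2\le\tfrac32,\quad\Delta_1+\Delta_2\le\tfrac32,
$$

$$
\Delta_1-R_2\le[-\tfrac12]^+=0,\qquad\Delta_2-R_1\le0 .
$$

They admit the tuple $(R_1,R_2,\Delta_1,\Delta_2,D)=(\frac32,\frac12,\frac12,0,0)$. We show that it is not achievable.

Consider any code. For each fixed set $T$ of positions, independence of the bits gives

$$
I(\mathbf Y_{2,T};J_2)+I(\mathbf Y_{2,T^c};J_2)\le H(J_2).
$$

The set of unerased positions is independent of $\mathbf Y_2$ and has the same law as its complement. Averaging over it gives $I(\mathbf X;J_2)\le\frac12H(J_2)$. Since $J_1$ is a function of $\mathbf X$,

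$$
H(\mathbf X|J_1)=I(\mathbf X;J_2|J_1)+H(\mathbf X|J_1,J_2)\le\tfrac12H(J_2)+H(\mathbf X|\hat{\mathbf X}).
$$

By Fano's inequality applied letter by letter, $H(\mathbf X|\hat{\mathbf X})/n$ tends to zero with the distortion. Thus $D=0$ forces $\Delta_1\le R_2/2$, which the tuple violates.

## 4. More agents and general alphabets

**Theorem 2.** *Let $X,Y_1,\dots,Y_K,E$ take values in standard Borel spaces, with $Y_1,\dots,Y_K,E$ conditionally independent given $X$. Obtain finite variables $U_j$ from the $Y_j$ through independent channels, and let $V_j$ be a function of $U_j$. Assume $d\ge0$ and $\mathbb E\,d(X,\hat x(u))<\infty$ for every $u$. Suppose that $0\le b_j\le R_j$ and that*

$$
\sum_j\rho_j(A_j)\ge I(U;Y|A)
$$

*for all $3^K$ choices of layers. Then the rates $R_j$ and the distortion $\mathbb E\,d(X,\hat x(U))$ are achievable with leakage rates $\frac1nI(\mathbf X;J_j|\mathbf E)$ asymptotically at most*

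$$
b_j+I(V_j;Y_j|E)-I(U_j;Y_j|X).
$$

*Proof.* Repeat Steps 2–5 with $3^K-1$ in place of $8$, and read (3) as

$$
I(\mathbf X;J_j|\mathbf E,C)=H(J_j|\mathbf E,C)-H(J_j|\mathbf X,C).
$$

The counting arguments involve only the finite auxiliary alphabets. The distortion at position $i$ is at most the integrable variable $\max_ud(X_i,\hat x(u))$, so decoding errors still contribute $o(1)$. In Step 5, use the fact that a closed convex set contains the mean of any integrable random vector taking values in it. ∎

## 5. The outer bound and the Gaussian region

This section is not needed for Theorem 1. It derives Theorems 2 and 3 of [1]. The converse arguments are standard.

### The outer bound

In [1, Theorem 2] one may take both $V_j$ constant. Its equivocation constraints then follow from the trivial bounds $\Delta_j\le H(X|E)$ and $R_j\ge0$. What remains is the Berger–Tung outer bound: (1a), (1b) and the distortion constraint, under the Markov chains $U_j-Y_j-(X,E,Y_k)$.

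Given a code, take a uniformly random position $Q$, and let $(X,Y,E)$ be the letters at that position. Let $U_j$ consist of $Q$, $J_j$ and both agents' observations before $Q$. The Markov chains hold, and $\hat X_Q$ is a function of $U$. For nonempty $S\subseteq\{1,2\}$, the chain rule gives

$$
\sum_{j\in S}\log M_j\ge I(J_S;\mathbf Y|J_{S^c})=nI(U_S;Y|U_{S^c})\ge nI(U_S;Y_S|U_{S^c}).
$$

These are the required rate constraints.

### The Gaussian region

Let $X\sim\mathcal N(0,\sigma^2)$ and $Y_j=X+N_j$, with independent noises $N_j\sim\mathcal N(0,\sigma_j^2)$. Let $E$ be constant. Use squared-error distortion, and measure equivocation by differential entropy. For $r_1,r_2\ge0$ and $S\subseteq\{1,2\}$, put

$$
c=\tfrac12\log\frac{\sigma^2}{D},\qquad
g_S=\tfrac12\log\Big(1+\sum_{j\in S}\frac{\sigma^2(1-2^{-2r_j})}{\sigma_j^2}\Big),\qquad
m_j=\min\{R_j-r_j,\ h(X)-\Delta_j\}.
$$

**Theorem 3** ([1, Theorem 3]). *A tuple with $D>0$, $R_j\ge0$ and $\Delta_j\le h(X)$ is achievable if and only if, for some $r_1,r_2\ge0$,*

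$$
c\le\min\{m_1+m_2,\ m_1+g_2,\ g_1+m_2,\ g_{12}\}. \tag{6}
$$

Expanding the minima gives the nine inequalities of [1]. The conditions $R_j\ge0$ and $\Delta_j\le h(X)$ are clearly necessary, and are left implicit there.

*Achievability.* If $c\le0$, send nothing. Otherwise choose a solution of (6) that minimizes $r_1+r_2$. We claim that $g_{12}=c$.

Suppose instead that $g_{12}>c$. Decreasing $r_j$ does not decrease $m_j$, so minimality forces $g_j+m_k=c$ whenever $r_j>0$. If both $r_j$ are positive, then $g_{12}\le g_1+g_2=2c-m_1-m_2\le c$. If only $r_j$ is positive, then $m_k\ge0$ and $g_{12}=g_j\le c$. If neither is positive, then $g_{12}=0$. Each case is a contradiction.

Let $U_j$ be $Y_j$ plus independent Gaussian noise, scaled so that $I(U_j;Y_j|X)=r_j$. If $r_j=0$, take $U_j$ constant. Then $I(X;U_S)=g_S$, the minimum mean squared error is $D$, and

$$
I(U_j;Y_j|U_k)=r_j+c-g_k,\qquad I(U;Y)=r_1+r_2+c .
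$$

By (6), the rates $R_j'=r_j+m_j\le R_j$ satisfy (1a) and (1b).

Quantize the $U_j$ by increasing finite partitions that generate the Borel sets. The information quantities above converge, being differences of finite unconditional mutual informations. The mean squared error converges by martingale convergence. For any $\delta>0$ and fine enough quantization, Theorem 2 therefore applies with constant $V_j$, rates $R'_j+\delta$ and $b_j=R_j'+\delta$. It gives distortion at most $D+\delta$ and leakage at most $m_j+2\delta\le h(X)-\Delta_j+2\delta$. Let $\delta\to0$.

*Converse.* Consider a code with performance $(R_1,R_2,\Delta_1,\Delta_2,D)$. Put $r_j=H(J_j|\mathbf X)/n$ and $\ell_S=I(\mathbf X;J_S)/n$. Since $H(J_j)=n(r_j+\ell_j)$, we have $\ell_j\le m_j$. The Gaussian maximum-entropy bound gives $c\le\ell_{12}$, and conditional independence gives $\ell_{12}\le\ell_1+\ell_2$. So (6) follows once we show $\ell_S\le g_S$. This inequality and its proof are from [11, 12].

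Write $\mathsf N(\cdot|\cdot)=2^{2h(\cdot|\cdot)/n}/(2\pi e)$. The conditional entropy power inequality [13, Chapter 2] states that $\mathsf N(F+F'|W)\ge\mathsf N(F|W)+\mathsf N(F'|W)$ for random $n$-vectors $F,F'$ that are conditionally independent given $W$ and have finite conditional differential entropies. Put

$$
\frac1\tau=\frac1{\sigma^2}+\sum_{j\in S}\frac1{\sigma_j^2},\qquad
\mathbf T=\tau\sum_{j\in S}\frac{\mathbf Y_j}{\sigma_j^2},\qquad
\nu=\mathsf N(\mathbf X|J_S)=\sigma^22^{-2\ell_S}.
$$

Then $\mathbf X-\mathbf T\sim\mathcal N(0,\tau I)$ is independent of $\mathbf Y_S$. Consequently

$$
\nu\ \ge\ \tau+\mathsf N(\mathbf T|J_S)
\ =\ \tau+\frac\nu\tau\,\mathsf N(\mathbf T|\mathbf X,J_S)
\ \ge\ \tau+\nu\tau\sum_{j\in S}\frac{2^{-2r_j}}{\sigma_j^2}.
$$

The equality expands $h(\mathbf X,\mathbf T|J_S)$ in two ways. Both inequalities use the entropy power inequality. For the second, the $\mathbf Y_j$ are independent given $(\mathbf X,J_S)$, with $\mathsf N(\mathbf Y_j|\mathbf X,J_S)=\sigma_j^22^{-2r_j}$. Dividing by $\nu\tau$ and rearranging gives $\ell_S\le g_S$.

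For an achievable tuple, let $\varepsilon\to0$ along a sequence of codes for which the bounded numbers $r_1,r_2$ converge. Inequality (6) passes to the limit. ∎
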